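\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\round}[1]{\operatorname{round}(#1)}

\begin{document}
\title{A short proof of quasi-stability for low-degree Boolean functions on $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis, Filmus and Friedgut proved that if the characteristic function of a set of $c(n-t)!$ permutations has all but an $\epsilon$-fraction of its Fourier weight in degree at most $t$, then the set is a union of $t$-cosets, up to relative error $O_t(\epsilon^{1/2}+c/\sqrt n)$. We give a short proof, using only linear algebra and Bonami's lemma on the discrete cube. It yields the smaller error $24\epsilon+O_t(c/n)$.
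\end{abstract}

\section{Introduction}
This note concerns sparse Boolean functions on the symmetric group which are close to having low degree. We first fix the notation needed to describe them.

We give $S_n$ the uniform measure $\PP$, and we give real-valued functions on $S_n$ the inner product $\langle f,g\rangle=\E[fg]$, with norm $\|\cdot\|_2$. A {\em $d$-coset} is a set of the form
\[T=\{\sigma\in S_n:\ \sigma(i)=\theta(i)\ \ \forall i\in I\},\]
where $I\subset[n]$ has size $d$ and $\theta\colon I\to[n]$ is an injection. The only $0$-coset is $S_n$.

Let $U_t$ be the span of the characteristic functions of the $t$-cosets, and let $f_t$ be the orthogonal projection of a function $f$ onto $U_t$. Ellis, Friedgut and Pilpel \cite{EFP} showed that $U_t$ consists exactly of the functions whose Fourier transform is supported on the irreducible representations indexed by partitions with largest part at least $n-t$. This identifies our $U_t$ with that of \cite{EFF3}; representation theory plays no other role here. Finally, $\round c$ is the integer nearest to $c$, with ties rounded up.

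The main theorem of \cite{EFF3} is the following `quasi-stability' result.

\begin{theorem}[Ellis, Filmus, Friedgut]
\label{thm:eff}
For every $t\geq1$ there is a constant $C_t$ with the following property. Suppose that $n\geq t$, that $\cA\subset S_n$ has size $c(n-t)!$, and that $f=1_\cA$ satisfies $\|f-f_t\|_2^2\leq\epsilon\,\PP(\cA)$, where $0\leq\epsilon\leq1$. Then some union $\cC$ of $\round c$ $t$-cosets satisfies
\[|\cA\triangle\cC|\leq C_t(\epsilon^{1/2}+c/\sqrt n)|\cA|,\]
and $|c-\round c|\leq C_t(\epsilon^{1/2}+c/\sqrt n)c$.
\end{theorem}

We prove a stronger statement. It implies Theorem \ref{thm:eff}, since $\epsilon\leq\epsilon^{1/2}$ and $c/n\leq c/\sqrt n$.

\begin{theorem}
\label{thm:main}
For every $t\geq 1$ there is a constant $C_t$ such that, under the hypotheses of Theorem \ref{thm:eff}, some union $\cC$ of $\round c$ $t$-cosets satisfies
\[|\cA\triangle\cC|\leq (24\epsilon+C_t\,c/n)|\cA|,\]
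and $|c-\round c|\leq(24\epsilon+C_t\,c/n)c$.
\end{theorem}

The argument in \cite{EFF3} uses estimates for characters and Kostka numbers, together with inclusion-exclusion expansions of the second and fourth moments of a linear combination of $t$-cosets. We need none of these. Instead we bound a single sum of squares, once from below (Lemma \ref{lemma:lower}) and once from above (Lemma \ref{lemma:upper}).

Several ingredients have precedents. The case $t=1$ was first treated in \cite{EFF1}. Filmus \cite{Filmus} later obtained a sharp result in that case by applying the Friedgut--Kalai--Naor theorem on random cubes generated by disjoint transpositions, and we use the same cubes. Dinur, Filmus and Harsha \cite{DFH} handle all degrees on the biased cube, by applying the Kindler--Safra theorem on random subcubes and then an agreement theorem. Our proof needs neither a structure theorem on the cube nor an agreement theorem.

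Passing to an auxiliary uniform cube in order to apply Bonami's lemma is an idea of Bourgain \cite{Bourgain}. Our two lemmas together give a weak form of the level-$d$ inequality for global functions on $S_n$, which is due to Filmus, Kindler, Lifshitz and Minzer \cite{FKLM} and was sharpened by Keevash and Lifshitz \cite{KL}. Those papers first develop hypercontractivity on $S_n$; we do not use their results. The greedy removal of dense cosets in section 4 is a standard device, used for instance in the spread approximations of Kupavskii and Zakharov \cite{KZ}.

Section 2 collects background on cosets and on the cube. The two lemmas are proved in section 3, and Theorem \ref{thm:main} is deduced in section 4. Section 5 contains some closing remarks.

\section{Background}
Fix $t\geq1$ and put $n_0=17\cdot4^tt^2$. In sections 2 and 3 we assume that $n\geq n_0$.

\subsection*{Background on cosets}
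Let $\cT$ be the set of all $d$-cosets with $0\leq d\leq t$. Each $T\in\cT$ determines its defining pair $(I,\theta)$, and we call $I$ the {\em domain} of $T$. The cosets with a given domain partition $S_n$. Two distinct $t$-cosets have at most $(n-t-1)!$ common elements.

For $\pi\in S_n$, define the right translation $R_\pi$ by $(R_\pi w)(\sigma)=w(\sigma\pi)$. Let $E_I$ be the average of the $R_\pi$ over all $\pi$ fixing $I$ pointwise. Thus $E_Iw$ is obtained by replacing $w$, on each coset $T$ with domain $I$, by its mean $\E[w\mid T]$.

\subsection*{Background on the discrete cube}
We regard the $m$-dimensional cube as the set of all $X\subset[m]$, with the uniform measure. The Fourier coefficients of a real-valued function $W$ on the cube are
\[\widehat W(S)=\E_X\big[(-1)^{|S\cap X|}W(X)\big]\qquad(S\subset[m]).\]
We need the following standard consequence of Bonami's lemma \cite{Bonami} (see \cite[Chapter 9]{OD}). We include the usual proof.

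\begin{lemma}
\label{lemma:cube}
If $W$ vanishes outside a subset of the cube of measure $\alpha$, then
\[\sum_{|S|\leq t}\widehat W(S)^2\leq3^t\sqrt\alpha\;\E_X[W(X)^2].\]
\end{lemma}
\begin{proof}
Bonami's lemma states that $\E[G^4]\leq9^t\,\E[G^2]^2$ whenever $G$ has degree at most $t$. It is trivial if $m=0$ or $t=0$. Otherwise, write $G=G_0+(-1)^{|X\cap\{m\}|}G_1$, where $G_0,G_1$ do not depend on the last coordinate and have degrees at most $t$ and $t-1$. By Cauchy--Schwarz and induction on $m$,
\[\E[G^4]=\E[G_0^4]+6\E[G_0^2G_1^2]+\E[G_1^4]\leq9^t\big(\E[G_0^2]+\E[G_1^2]\big)^2=9^t\,\E[G^2]^2.\]
Now let $G$ be the part of $W$ of degree at most $t$. H\"older's inequality gives
\[\|G\|_2^2=\E[WG]\leq\alpha^{1/4}\|W\|_2\|G\|_4\leq\alpha^{1/4}3^{t/2}\|W\|_2\|G\|_2.\qedhere\]
\end{proof}

\section{Preliminary results}
We will study a function through the following alternating sums, which are analogues of the Efron--Stein components of a function on a product space.

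\begin{definition}
Let $T\in\cT$ be given by $(I,\theta)$. For $Y\subset I$, let
\[T^Y=\{\sigma\in S_n:\ \sigma(i)=\theta(i)\ \ \forall i\in I\setminus Y,\quad\sigma(i)\notin\theta(I)\ \ \forall i\in Y\},\]
so that $T^\emptyset=T$. For $w\colon S_n\to\mathbb R$, let
\[\Delta_T(w)=\sum_{Y\subset I}(-1)^{|Y|}\,\E[w\mid T^Y].\]
\end{definition}

If $|I|=d$, then $|T^Y|$ is $(n-d)!$ times the number of injections from $Y$ into $[n]\setminus\theta(I)$. In particular,
\begin{equation}
\label{eq:size}
|T^Y|\geq(n-t)\cdot(n-t)!\qquad\text{unless $d=t$ and $Y=\emptyset$.}
\end{equation}

\subsection*{A lower bound, from symmetry}

\begin{lemma}
\label{lemma:lower}
Every $w\colon S_n\to\mathbb R$ satisfies
\[\|w_t\|_2^2\leq4\sum_{T\in\cT}\PP(T)\,\Delta_T(w)^2.\]
\end{lemma}
\begin{proof}
Write the sum as $\langle Kw,w\rangle$, where $K$ is symmetric and positive semidefinite. It is enough to show that each eigenspace $\Lambda$ of $K$ which is not orthogonal to $U_t$ has eigenvalue at least $1/4$. For then $U_t$ lies in the sum of the eigenspaces with eigenvalue at least $1/4$, and the lemma follows.

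Since $\Delta_T(R_\pi w)=\Delta_{T\pi}(w)$, the operator $K$ commutes with every $R_\pi$. Hence $E_I\Lambda\subset\Lambda$ for every $I$. As $\Lambda$ is not orthogonal to $U_t$, we have $E_I\Lambda\neq\{0\}$ for some $I$ with $|I|\leq t$. Take a minimal such $I$, and a nonzero $\phi\in E_I\Lambda$. Then $\phi$ is constant on each coset with domain $I$. By minimality, it has mean zero on each coset whose domain is a proper subset of $I$.

Let $T$ be given by $(I,\theta)$, let $\emptyset\neq Y\subset I$, and let $T'$ be the coset with domain $I\setminus Y$ that contains $T$. Then $T^Y\subset T'$, and every element of $T'\setminus T^Y$ sends some point of $Y$ into $\theta(Y)$. Therefore
\[q:=\PP(T'\setminus T^Y\mid T')\leq t^2/(n-t)\leq4^{-t-2}.\]
Since $\E[\phi\mid T']=0$, Cauchy--Schwarz gives
\[\big|\E[\phi\mid T^Y]\big|=\frac{\big|\E[\phi\,1_{T'\setminus T^Y}\mid T']\big|}{1-q}\leq2^{-t-1}\,\E[\phi^2\mid T']^{1/2}.\]
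Summing over the cosets $T$ with domain $I$, we get
\[\sum_T\PP(T)\,\E[\phi\mid T^Y]^2\leq4^{-t-1}\|\phi\|_2^2,\qquad\text{whereas}\qquad\sum_T\PP(T)\,\E[\phi\mid T]^2=\|\phi\|_2^2.\]
There are fewer than $2^t$ choices of $Y$. Keeping only the cosets with domain $I$, and using the triangle inequality, we obtain
\[\langle K\phi,\phi\rangle^{1/2}\geq(1-2^t\cdot2^{-t-1})\|\phi\|_2=\tfrac12\|\phi\|_2.\]
As $\phi\in\Lambda$, the eigenvalue of $\Lambda$ is at least $1/4$.
\end{proof}

\subsection*{An upper bound, from random cubes}
Given $\cB\subset S_n$, call $T\in\cT$ {\em $\delta$-light} for $\cB$ if $\PP(\cB\mid T^Y)\leq\delta$ for every subset $Y$ of the domain of $T$.

\begin{lemma}
\label{lemma:upper}
If $w\colon S_n\to\mathbb R$ vanishes outside $\cB$, then
\[\sum_{T\ \delta\text{-light for }\cB}\PP(T)\,\Delta_T(w)^2\leq36^t\sqrt\delta\;\|w\|_2^2.\]
\end{lemma}
\begin{proof}
Let $m=\lfloor n/2\rfloor$. Choose $\sigma\in S_n$ uniformly at random. Independently, choose a uniformly random sequence $i_1,j_1,\ldots,i_m,j_m$ of distinct elements of $[n]$. For $X\subset[m]$, let $\tau_X$ be the product of the transpositions $(i_k\ j_k)$ with $k\in X$. Define a random function $W$ on the cube, and a random number $\alpha$, by
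\[W(X)=w(\sigma\tau_X),\qquad\alpha=2^{-m}\,|\{X:\sigma\tau_X\in\cB\}|.\]
Each $\sigma\tau_X$ is uniform on $S_n$, so Lemma \ref{lemma:cube} gives
\begin{equation}
\label{eq:bessel}
\E\sum_{|S|\leq t}\frac{\widehat W(S)^2}{\sqrt\alpha}\leq3^t\|w\|_2^2.
\end{equation}
(If $\alpha=0$ then $W=0$, and we take the quotients to be zero.)

Fix $S\subset[m]$ of size $d\leq t$. Let $T_S$ be the coset with domain $I=\{i_k:k\in S\}$ that contains $\sigma$. Condition on $(i_k)_{k\in S}$ and on the event $T_S=T$, where $T$ is given by $(I,\theta)$. We claim that for each fixed $X$, the permutation $\sigma\tau_X$ is then uniform on $T^Y$, where $Y=\{i_k:k\in S\cap X\}$.

Indeed, $\tau_{X\setminus S}$ fixes $I$ pointwise, so $\sigma'=\sigma\tau_{X\setminus S}$ is uniform on $T$ and independent of the $j_k$. Also, $(j_k)_{k\in S\cap X}$ is a uniformly random tuple of distinct points outside $I$. Every $\rho\in T^Y$ equals $\sigma'\tau_{S\cap X}$ for exactly one choice of this tuple and of $\sigma'\in T$, namely the one with $j_k=\rho^{-1}(\theta(i_k))$. No $\rho\notin T^Y$ arises in this way, so the claim follows.

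If $X$ is uniform, then $Y$ is a uniform subset of $I$, and $|Y|=|S\cap X|$. Averaging over $X$, we find that
\[\E\big[\widehat W(S)\mid T_S=T\big]=2^{-d}\Delta_T(w),\qquad\E[\alpha\mid T_S=T]=2^{-d}\sum_{Y\subset I}\PP(\cB\mid T^Y).\]
If $T$ is $\delta$-light, the second quantity is at most $\delta$, so $\E[\sqrt\alpha\mid T_S=T]\leq\sqrt\delta$. By Cauchy--Schwarz,
\[4^{-d}\Delta_T(w)^2\leq\sqrt\delta\;\E\bigg[\frac{\widehat W(S)^2}{\sqrt\alpha}\ \bigg|\ T_S=T\bigg].\]
The event $T_S=T$ has probability $\PP(T)/\binom nd$. Multiply by this probability, and sum over the $\delta$-light $d$-cosets $T$ and the $\binom md$ sets $S$ of size $d$. Since $n\geq4t$, we have $\binom nd\leq3^d\binom md$, and so
\[\sum_{\delta\text{-light $d$-cosets }T}\PP(T)\,\Delta_T(w)^2\leq12^d\sqrt\delta\;\E\sum_{|S|=d}\frac{\widehat W(S)^2}{\sqrt\alpha}.\]
Now sum over $d\leq t$ and apply (\ref{eq:bessel}).
\end{proof}

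\section{Proof of the quasi-stability result}

\begin{proof}[Proof overview]
We greedily choose $O_t(c)$ $t$-cosets so that what remains of $\cA$ is sparse in every $t$-coset. Let $w$ be $f$ minus its projection onto the span of the chosen cosets. At a chosen coset, $\Delta_T(w)$ is small because $w$ has mean zero there. Every other coset is light. So the two lemmas show that at least half of the weight of $w$ lies above degree $t$. But $w$ and $f$ have the same high-degree part, so $w$ is small. Rounding the coefficients of the projection then produces $\cC$.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Put $\gamma=10^{-3}\cdot36^{-2t}$. We may assume that $\cA\neq\emptyset$. If $n<n_0$ or $c>\gamma^2(n-t)$, then $c/n$ is bounded below by a positive function of $t$, so we can choose $C_t$ with $C_t\,c/n\geq3$. In that case any union of $\round c$ $t$-cosets will do, because $\round c\leq2c$. So assume that
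\[n\geq n_0\qquad\text{and}\qquad\eta:=\frac c{\gamma^2(n-t)}\leq1.\]

\paragraph{Choosing the cosets.}
Choose $t$-cosets $T_1,T_2,\ldots$ one at a time, each containing at least $\gamma(n-t)!$ elements of $\cA$ not covered by the earlier ones, for as long as possible. The number $N$ of cosets chosen satisfies
\[N\leq c/\gamma\leq\gamma(n-t).\]
Let $\cB=\cA\cup T_1\cup\cdots\cup T_N$. Then
\[|\cB|\leq(c+N)(n-t)!\leq2\gamma(n-t)\cdot(n-t)!,\]
and each $t$-coset $T$ that was not chosen satisfies
\[|\cB\cap T|\leq\gamma(n-t)!+N(n-t-1)!\leq2\gamma|T|.\]
In view of (\ref{eq:size}), every member of $\cT$ other than $T_1,\ldots,T_N$ is $2\gamma$-light for $\cB$.

\paragraph{Approximating $f$.}
Let $u=\sum_ku_k1_{T_k}$ be the orthogonal projection of $f$ onto the span of $1_{T_1},\ldots,1_{T_N}$, and let $w=f-u$. Then $w$ vanishes outside $\cB$, and $\E[w\mid T_k]=0$ for each $k$. For $Y\neq\emptyset$, (\ref{eq:size}) gives
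\[\E[w\mid T_k^Y]^2\leq\frac{\|w\|_2^2}{\PP(T_k^Y)}\leq\frac{\|w\|_2^2}{(n-t)\PP(T_k)}.\]
Hence
\[\sum_{k=1}^N\PP(T_k)\,\Delta_{T_k}(w)^2\leq\frac{4^tN}{n-t}\|w\|_2^2\leq4^t\gamma\|w\|_2^2.\]
Lemma \ref{lemma:upper} bounds the contribution of all the other cosets, so Lemma \ref{lemma:lower} yields
\[\|w_t\|_2^2\leq4\big(36^t\sqrt{2\gamma}+4^t\gamma\big)\|w\|_2^2\leq\tfrac12\|w\|_2^2.\]
Since $u\in U_t$, we have $w-w_t=f-f_t$. Therefore
\begin{equation}
\label{eq:close}
\|f-u\|_2^2=\|w\|_2^2\leq2\|w-w_t\|_2^2\leq2\epsilon\,\PP(\cA).
\end{equation}

\paragraph{Rounding.}
Let $\cC'$ be the union of those $T_k$ with $u_k\geq1/2$, and let $r$ be their number. Put
\[z=\sum_{k<l}|T_k\cap T_l|\leq\tfrac12N^2(n-t-1)!\leq\tfrac12\eta|\cA|.\]
At most $z$ permutations lie in two or more of the $T_k$. At any other permutation, $1_{\cC'}$ is a nearest element of $\{0,1\}$ to $u$, so $f\neq1_{\cC'}$ forces $|f-u|\geq1/2$. By (\ref{eq:close}),
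\[|\cA\triangle\cC'|\leq8\epsilon|\cA|+z.\]
Moreover, $r(n-t)!-z\leq|\cC'|\leq r(n-t)!$. Comparing the sizes of $\cA$ and $\cC'$, we deduce that
\[|c-\round c|\leq|c-r|\leq(8\epsilon+\eta)c.\]
Thus $|r-\round c|\leq2(8\epsilon+\eta)c$. Adding or discarding $|r-\round c|$ cosets turns $\cC'$ into a union $\cC$ of $\round c$ $t$-cosets with
\[|\cA\triangle\cC|\leq3(8\epsilon+\eta)|\cA|.\]
Finally, $3\eta\leq6\gamma^{-2}c/n$, so the theorem holds once $C_t\geq6\gamma^{-2}$. \qed

\section{Conclusion and open problems}
Suppose that $n\geq n_0$, and that $\cB$ has density at most $\delta$ in every $t$-coset. Each $T^Y$ is a disjoint union of $t$-cosets, so every $T\in\cT$ is $\delta$-light. Lemmas \ref{lemma:lower} and \ref{lemma:upper} then give
\[\|w_t\|_2^2\leq4\cdot36^t\sqrt\delta\;\|w\|_2^2\]
for all $w$ supported on $\cB$. This is the level-$d$ inequality mentioned in section 1.

In \cite{EFF3}, low-degree weight is instead controlled by Lemma 11 of that paper, which asserts that $\|(1_\cA)_{t-1}\|_2^2=O_t(n^{t-1})\,\PP(\cA)^2$ for every $\cA\subset S_n$. That assertion needs a restriction on the size of $\cA$: when $t=2$ and $|\cA|=1$, the left-hand side equals $(1+(n-1)^2)\,\PP(\cA)^2$. The proof above does not depend on it.

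Conjecture 25 of \cite{EFF3} proposes a relative error of $O(\epsilon+1/n)$, with an absolute constant and no restriction on $c$. An example given there shows that the term linear in $\epsilon$ would be optimal. Theorem \ref{thm:main} attains that term, with an absolute constant. For bounded $c$ it also attains the term $1/n$, with a constant depending on $t$ and on the bound for $c$. It says nothing once $c$ is of order $n$, and it would be interesting to know what random cubes can give in that range for $t\geq2$.

\end{document}
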